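# Inducing Effect on Percolation: The Order of the Transition in Random Networks and Its Existence on Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In protected-core percolation a node fails if it has fewer than $K$ protected neighbours, and a failed node with fewer than $K'$ protected neighbours makes them fail too. Mean-field theory has indicated that this inducing effect always makes the transition discontinuous. We prove that the mean-field core size is exact on random networks with finite mean degree, and that the discontinuity is universal precisely when $K\ge2$. For $K\le1$ and every $K'\ge2$, both orders of transition occur. On Erdős–Rényi networks with $K'=2$, the transition is continuous if and only if the mean degree is at most $e$ (for $K=0$) or $e^{1-1/e}$ (for $K=1$). On hypercubic lattices of dimension $D\ge3$ with $K'=2$, we prove that an infinite protected cluster survives weak bond dilution if and only if $K\le D$.

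---

Recursive removal of nodes can destroy a network gradually or abruptly. The $K$-core with $K\ge3$ appears with a jump [1], while related pruning rules produce either behaviour, depending on their parameters [2,3].

Zhao, Zhou and Liu [4] added an *inducing effect*, by which failed nodes remove their surviving neighbours. Assuming that neighbouring states are independent, they derived equations for the resulting protected core and concluded that its transition is always discontinuous. On lattices they found numerically a threshold that drifts like $1/\ln N$ with the number $N$ of nodes. Such a drift also occurs in bootstrap models that have no transition in infinite volume [5,6], so these data do not settle whether a protected phase exists.

The case $K=0$ is known in graph theory as $(K'-1)$-forcing [7]. Random initial sets for $K'=2$ were considered in [8], where the question is whether every node is removed. General theorems on warning propagation [9,10] justify cavity equations when their fixed point is assumed stable, but they do not determine the order of a transition.

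Here we prove the equations of [4] without an independence or stability assumption. We then show that the conclusion drawn from them holds for $K\ge2$ and fails for $K\le1$, where we find the exact boundary on Erdős–Rényi networks. Finally, we establish the protected phase on lattices in every dimension $D\ge3$, for the optimal range of $K$.

## Results

### Description of the model.

Fix integers $K\ge0$ and $K'\ge2$. Each node belongs to the initial protected set $S_0$ independently with probability $p$. To obtain $S_{t+1}$ from $S_t$, delete

- every node with fewer than $K$ neighbours in $S_t$, and
- every neighbour of a node outside $S_t$ that has fewer than $K'$ neighbours in $S_t$.

The *protected core* is $S_\infty=\bigcap_tS_t$. In a multigraph, neighbours are counted with multiplicity.

Call a set $S$ *stable* if each node in $S$ has at least $K$ neighbours in $S$, and each node outside $S$ has either none or at least $K'$. The core is the largest stable subset of $S_0$ (Supplementary Note 1). It therefore increases with $p$. It need not increase when links are added.

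### Analytical approach.

Consider the configuration model on $N$ nodes. We assume that its degree distribution converges to $P(k)$, that its mean degree converges to $c=\sum_kkP(k)<\infty$, and that $P(k)>0$ for some $k\ge3$. Put

$$Q(k)=\frac{kP(k)}c,\qquad G_0(z)=\sum_kP(k)z^k,\qquad G_1(z)=\sum_kQ(k)z^{k-1}.$$

Give a node $k-1$ children with probability $Q(k)$. Let them send independent messages $m\in\{0,1,2,3\}$ with

$$\Pr(m\ge1)=a,\qquad\Pr(m\ge2)=x,\qquad\Pr(m=3)=y.$$

Let $E_j$ be the event that no child sends $0$ and at least $j$ children send $2$ or $3$. Let $F$ be the event that at least $K'-1$ children send $3$. Take the largest solution, with $1\ge a\ge x\ge y\ge0$, of

$$y=p\Pr(E_K),\qquad x=p\Pr(E_{K-1}),\qquad a=\Pr(F)+p\Pr(E_{K-1}\setminus F),\tag{1}$$

and define

$$n(p)=p\sum_kP(k)\sum_{s\ge K}\binom ks x^s(a-x)^{k-s}.\tag{2}$$

For $K\ge2$ put $g(p)=n(p)$. For $K\le1$ put

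$$g(p)=p[G_0(a)-G_0(a-\xi)],\qquad \xi=p[G_1(a)-G_1(a-\xi)],\tag{3}$$

where $\xi$ is the largest root in $[0,x]$. These are the equations of [4], whose variables are $(\alpha,\beta,\gamma,\eta)=(1-a,\,a-x,\,x-y,\,1-y)$.

**Theorem 1.** *Suppose that $n$ is left-continuous at $p\in(0,1]$, which excludes at most countably many $p$. Then the fractions of nodes in the core and in its largest component converge in probability to $n(p)$ and $g(p)$.*

The proof is in Supplementary Note 2. It allows infinite degree variance, and so covers scale-free networks. At $p=1$ the hypothesis holds if $n(1)=0$. By the implicit function theorem, it also holds if the solution of (1) is interior and nondegenerate.

If the second moment of the degrees stays bounded, the configuration model is simple with probability bounded away from zero [11]. The theorem then transfers to uniform simple graphs and to Erdős–Rényi (ER) networks.

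The function $g$ is nondecreasing and right-continuous. We set $p^*=\inf\{p:g(p)>0\}$ and call the transition *continuous* if $g(p^*)=0$.

### Inducing effect on site percolation.

For $K\le1$ the core has positive density even when all its clusters are small. A giant component can therefore form while the solution of (1) varies smoothly. The argument for discontinuity in [4] treats the appearance of a second solution and does not cover this possibility.

Let $\lambda(u)=u$ for $K=0$, and $\lambda(u)=u(1-e^{-u})$ for $K=1$. Define

$$\pi(u)=e^{-\lambda(u)}\sum_{j=0}^{K'-2}\frac{\lambda(u)^j}{j!},\qquad \psi(u)=\ln u+(c-u)\pi(u).$$

**Theorem 2.** *Let $K\le1$, and consider ER networks with $c>1$.*

*(a) The threshold is $p^*=c^{-1}\exp\left(\min_{1\le u\le c}\psi(u)\right)$. The transition is continuous if and only if $u=1$ is the only minimizer.*

*(b) For every $K'\ge2$ there is $c_{K,K'}\in(1,\infty)$ such that the transition is continuous for $c<c_{K,K'}$ and discontinuous for $c>c_{K,K'}$.*

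*(c) For the minimal inducing effect $K'=2$,*

$$c_{0,2}=e,\qquad c_{1,2}=e^{1-1/e}.$$

*For $c\le c_{K,2}$ the transition is continuous and $p^*=c^{-1}e^{(c-1)/c_{K,2}}$. As $p\downarrow p^*$, we have $g\asymp p-p^*$ if $c<c_{K,2}$, and $g\asymp(p-p^*)^{1/2}$ if $c=c_{K,2}$.*

The examples in [4] have $c=4$ and $c=10$, both in the discontinuous range. For $(K,K')=(0,2)$ and $c=2$, by contrast, the giant component appears at $p^*=e^{1/e}/2$, and neither $g$ nor $n$ jumps at any $p$.

Continuous transitions are not special to Poisson degrees.

**Theorem 3.** *Let $K\le1$. Suppose that $1<\nu:=G_1'(1)<\infty$ and that $P(k)>0$ for some $k>K'$. Retain each link independently with probability $\theta$. For all $\theta>1/\nu$ sufficiently close to $1/\nu$, the transition in $p$ is continuous.*

Theorems 2 and 3 are proved in Supplementary Note 3.

### Inducing effect on $K$-core percolation.

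For $K\ge2$ the jump predicted in [4] always occurs, and its size has an explicit lower bound (Supplementary Note 4).

**Theorem 4.** *Let $K\ge2$, and let $x_0\in(0,\tfrac12]$ solve $G_1(1-x_0)=x_0+\tfrac12$. For every $K'\ge2$ and every $p$, either $n(p)=0$ or*

$$n(p)\ge\sum_{k\ge K}P(k)\,x_0^{k+1}>0.$$

### Inducing effect on lattices.

Remove each bond of $\mathbb Z^D$ independently with probability $\rho$, so that $c=2D(1-\rho)$.

**Theorem 5.** *Let $K'=2$ and $D\ge3$.*

*(a) Let $K\le D$. For every $\varepsilon>0$ there is $\rho_0>0$ such that, if $0<\rho<\rho_0$ and $1-\rho^2\le p\le1$, the origin lies in an infinite cluster of the core with probability at least $1-\varepsilon$.*

*(b) Let $K>D$. For every $\rho>0$ the core is almost surely empty.*

There is no infinite cluster at all when $1-\rho<1/(2D-1)$. Hence the $(2,2)$-protected core simulated in [4] has a true phase transition in every dimension $D\ge3$.

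The proof (Supplementary Note 5) builds a stable set out of flat cones, each held at its tip by one missing bond. Pinning the corners of a blocking structure is an idea from polluted bootstrap percolation [12–14]. In those models the obstacles are immune sites with a density of their own. Here no site is immune, and the missing bonds that stop the collapse are also what drives it. The cones are assembled by a form of Toom's contour argument [15], which was adapted to bootstrap percolation in [16].

## Discussion

The inducing effect alone does not force an abrupt transition. On random networks it does so for every degree distribution exactly when a protected node needs at least two protected neighbours. On lattices with $D\ge3$, the protected phase persists in infinite volume despite the slow drift of finite-size thresholds.

Several lattice questions remain open. Theorem 5 does not determine the order of the transition. It also does not show that the threshold in $\rho$ is unique, since the core is not monotone in the bonds. The construction does not cover $K'\ge3$. Nor does it cover $D=2$, where the two conditions in Eq. (6) below are incompatible.

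## Supplementary Note 1

**Stable sets.** On a locally finite graph, $S_\infty$ is stable because each neighbourhood changes only finitely often. If a stable set $S$ lies in $S_t$, neither deletion rule applies to a node of $S$, so $S\subseteq S_{t+1}$. Thus $S_\infty$ is the largest stable subset of $S_0$.

**Messages.** Let $T$ be the Galton–Watson tree whose root has degree law $P$ and whose other nodes have degree law $Q$. For a directed link $v\to w$, regard the other neighbours of $v$ as its children. Update $m_{v\to w}$ to the first applicable value:

- $3$, if $v\in S_0$ and $E_K$ holds;
- $2$, if $v\in S_0$ and $E_{K-1}$ holds;
- $1$, if $F$ holds;
- $0$ otherwise.

This update is monotone, so iteration from the constant value $3$ decreases to the largest fixed point $m$. Each message depends only on the subtree behind it. The messages entering the root are therefore independent, and their law is the largest solution of (1).

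Let $S^m$ consist of the nodes of $S_0$ that receive no $0$ and at least $K$ messages $\ge2$. We claim that $S^m=S_\infty$.

A node $v\in S^m$ sends at least $2$ to each neighbour $w$. If $m_{w\to v}\ge2$, then $w\in S^m$. If $m_{w\to v}=1$, then $w\notin S^m$ and $m_{v\to w}=3$. In that case $w$ receives at least $K'$ messages equal to $3$, so it sends at least $1$ to every neighbour. All neighbours that send it $3$ then lie in $S^m$. Hence $S^m$ is stable.

Conversely, let $S\subseteq S_0$ be stable. Assign $2$ to directed links within $S$, $3$ to those leaving $S$, $1$ to those entering $S$, and $0$ to the rest. The update does not decrease this assignment, so it lies below $m$. Hence $S\subseteq S^m$, which proves the claim.

It follows that $n(p)$ is the probability that the root is in the core. Moreover, $g(p)$ is the probability that it is in an infinite core cluster. For $K\ge2$ this holds because every core cluster in a tree is infinite. For $K\le1$, Eq. (3) is the survival equation for descending paths of messages $\ge2$. Strict convexity of $G_1$ then gives

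$$x=pG_1(a),\qquad g(p)>0\iff pG_1'(a)>1\qquad(K\le1).\tag{4}$$

Finally, $g$ is the decreasing limit of the probabilities that the root is joined within $S_t$ to distance $t$. These are continuous and nondecreasing in $p$, so $g$ is nondecreasing and right-continuous.

## Supplementary Note 2

We prove Theorem 1. We use two standard facts about configuration models whose degree distribution and mean degree converge [17]. First, frequencies of local properties converge in probability to their probabilities on $T$. Second, if degrees $\ge3$ have positive limiting mass, the fraction of nodes in the largest component converges to the probability that $T$ is infinite.

Since $S_\infty\subseteq S_t$, the first fact gives $|S_\infty|/N\le n(p)+o(1)$ with high probability. We show that $|S_\infty|/N\ge n(p')-o(1)$ for every $p'<p$. As in [9,10], we run finitely many rounds and then control the remaining cascade. Here its subcriticality will follow from monotonicity in $p$.

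**(a) Truncation.** Fix $p''\in(p',p)$. Choose $\Delta$ so large that, at the solution belonging to $p'$,

$$p''\Pr(E\cap\{k\le\Delta\})\ge p'\Pr(E)$$

for each of the four events $E$ whose probability is multiplied by $p$ in (1) and (2).

In the *truncated model*, nodes of degree at most $\Delta$ are initially protected with probability $q$, and other nodes never are. For $q\ge p''$ the old solution is a subsolution of the truncated equations. The truncated core density on $T$ thus satisfies $n^\Delta(q)\ge n(p')$.

Choose $q\in(p'',p)$ at which the monotone function $n^\Delta$ has a finite derivative. By monotonicity in $S_0$, it suffices to prove the lower bound $n^\Delta(q)$ for this model. In steps (a)–(d), $a,x,y$ now refer to it.

Call a link *inner* if both ends are in the core, and *outer* if exactly one is. If $T$ has no outer links almost surely, its core is empty or all of $T$. As $q<1$, the latter requires $T$ to be finite, and local convergence gives the bound. We may therefore assume $(a-x)y>0$. Both kinds of link then have positive density.

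**(b) The residual graph.** Fix a large $t$ and put $W=S_{t+1}$. Nodes of $W$ are *inside*. Nodes not in $S_t$ with a neighbour in $W$ are *outside*. Inner links now join two inside nodes, and outer links join an inside node to an outside node. *Mark* all inside and outside nodes adjacent to $S_t\setminus W$.

An unmarked inside node has at least $K$ inner half-links. An unmarked outside node has at least $K'$ outer half-links. Call such a node *critical* if equality holds.

Re-pairing the inner half-links, or re-matching the two sides of the outer links, preserves $S_0,\dots,S_{t+1}$. To see this, use induction on $s\le t$. A node not in $W$ keeps its number of neighbours in $S_s$ and keeps its neighbours outside $W$, so its fate is unchanged. A node of $W$ keeps at least $K$ neighbours in $S_t$. Each of its unprotected neighbours is an outside node, which has at least $K'$ neighbours in $S_t$. So it survives.

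Consequently, given $S_0$, the classes of the half-links and all other links, the inner pairing and the outer matching are independent and uniform. From now on we consider only these half-links.

Let $N\to\infty$ and then $t\to\infty$. The density of half-links at marked nodes tends to zero, by local convergence and dominated convergence. The density of inside nodes with $s$ inner and $r$ outer half-links tends to

$$\mu(s,r)=qP(s+r)\binom{s+r}{s}x^s(a-x)^r,\qquad s\ge K,\quad s+r\le\Delta.$$

Taking local limits of the uniform pairing shows that the links meeting the core of $T$ form a multitype Galton–Watson tree. In it, the node beyond each half-link is drawn with the usual size bias.

Finally, split each outside node with more than $2K'+1$ half-links into pieces with between $K'+1$ and $2K'+1$ half-links. Pieces inherit marks. This creates no critical nodes, and the stability condition for the pieces implies it for the original node. All residual degrees are now bounded.

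**(c) Avalanches have finite mean.** To *process* a doomed node, reveal the partners of its unrevealed half-links. Their owners are *found* in this step. Apply the following rules.

- If the processed node is outside, doom all nodes found.
- If it is inside, doom all critical nodes found. If fewer than $K'$ noncritical inside nodes were found, doom these as well.

On $T$, start by dooming a root in the core. Every doomed inside node would leave the core if the root were made unprotected.

Let $Z$ count the nodes whose individual removal from $S_0$ removes the root from the core. Thinning $S_0$ with probability $\epsilon$ gives

$$n^\Delta(q)-n^\Delta(q-q\epsilon)\ge\mathbb E\left[1-(1-\epsilon)^Z\right].$$

Hence $\mathbb EZ\le q\,(n^\Delta)'(q)<\infty$. By the mass-transport principle on $T$ [18], $\mathbb EZ$ equals the mean number of core nodes lost when the root is made unprotected. Each doomed inside node dooms at most $\Delta$ outside nodes, so the root's avalanche has finite mean.

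The *type* of a doomed node records whether it is inside or outside, and its numbers of unrevealed inner and outer half-links. Let $\omega(\tau)$ be the mean avalanche size from type $\tau$, including the starting node. We check that $\omega(\tau)$ is finite for every type.

The root has inner and outer half-links with positive probability. So the mean contribution of a critical node found along either kind is finite. An inside node found along an outer link has type $(s,r-1)$ with $\mu(s,r)>0$, and $\omega(s,r-1)\le\omega(s,r)<\infty$. A noncritical inside node found along an inner link has this same type distribution, because

$$(s+1)\mu(s+1,r)\ \propto\ (r+1)\mu(s,r+1)\qquad(s\ge K).$$

These are all the ways of being doomed. Thus $\omega$ is bounded on the finitely many types, and

$$\omega(\tau)=1+\mathbb E\sum_{\text{nodes doomed directly by }\tau}\omega.\tag{5}$$

**(d) The cascade in the finite graph.** Doom all marked nodes, and process doomed nodes one at a time. A step is a *collision* if it finds a node twice, or finds a node previously found or doomed. At a collision, doom all nodes found in this step, together with all nodes found in any earlier step that found one of them. This affects boundedly many nodes.

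Let $\Phi$ be the sum of $\omega$ over doomed, unprocessed nodes. Fix a small $\epsilon>0$, and then take $t$ and $N$ large. With high probability $\Phi\le\epsilon N/4$ initially.

Each class of half-links has size of order $N$. During the first $\epsilon N$ steps, a collision therefore has conditional probability $O(\epsilon)$. The law of the types found is within $O(\epsilon)$ of its tree value. By (5), $\Phi$ has drift $-1+O(\epsilon)\le-1/2$, and its increments are bounded. Azuma's inequality shows that, with high probability, the procedure ends within $\epsilon N$ steps.

The undoomed inside nodes then form a stable set, for three reasons.

- An undoomed node was found at most once, and is noncritical if it was found. Its unrevealed half-links lead to undoomed nodes. So it retains the required $K$ or $K'$ neighbours.
- The undoomed inside neighbours of a doomed node were all found in that node's own step. After that step they number $0$ or at least $K'$. Later they can only be doomed together.
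- All inside neighbours of $S_t\setminus W$ were marked.

Hence $|S_\infty|\ge|W|-\epsilon N$, which proves the lower bound.

**(e) The largest component.** Return to the original model. We now know that $|S_t\setminus S_\infty|/N$ is small for large $t$. By uniform integrability of the degrees, so is the density of half-links on this set. The degree distribution and mean degree of the core therefore converge to their values on $T$.

Re-pairing links within $S_\infty$ changes no $S_t$, so the core is a configuration model given its degrees. If $x>0$, core degrees $\ge3$ have positive mass, and the second fact above gives the limit $g(p)$. If $x=0$, the core has $o(N)$ links and $g(p)=0$. ∎

## Supplementary Note 3

**Proof of Theorem 2.** On ER networks, the numbers of children sending each message are independent Poisson variables. With $u=cx$, Eq. (1) becomes

$$x=pe^{-c(1-a)},\qquad cy=\lambda(u),\qquad 1-a=(1-x)\pi(u).$$

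Solutions thus correspond exactly to roots $u\in(0,c]$ of

$$\psi(u)=\ln(cp).$$

Let $u(p)$ be the largest root. Equation (3) gives $g=u\zeta/c$, where $\zeta$ is the largest root of $\zeta=1-e^{-u\zeta}$. So $g>0$ exactly when $u(p)>1$, and $g\asymp u-1$ as $u\downarrow1$.

(a) Since $\psi(c)=\ln c\ge\ln(cp)$, we have $u(p)>1$ exactly when $\psi(u)\le\ln(cp)$ for some $u\in(1,c]$. This gives the formula for $p^*$. It also shows that $u(p^*)$ is the largest minimizer of $\psi$ on $[1,c]$.

(b) The function $\pi$ is strictly decreasing. For fixed $u>1$, the difference $\psi(u)-\psi(1)$ therefore decreases with $c$ and tends to $-\infty$. So the values of $c$ with a continuous transition form a bounded initial segment of $(1,\infty)$. This segment is nonempty, because

$$\psi'(u)=1/u-\pi(u)+(c-u)\pi'(u)\longrightarrow1-\pi(1)>0$$

uniformly on $[1,c]$ as $c\downarrow1$.

(c) For $K'=2$, write $u\psi'(u)=1-\phi(u)$, where

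$$\phi(u)=ue^{-\lambda(u)}\left[1+(c-u)\lambda'(u)\right].$$

Here $\lambda'=1$ for $K=0$, and $\lambda'=1+(u-1)e^{-u}$ for $K=1$. In both cases $\phi(1)=ce^{-\lambda(1)}$. If $c>e^{\lambda(1)}$, then $\psi'(1)<0$ and the transition is discontinuous.

Let $c\le e^{\lambda(1)}$ and $1<u\le c$. Since $\lambda'\ge1$ on this range, $ue^{-\lambda(u)}<e^{-\lambda(1)}$. Since $(c-u)e^{-u}\le1$, we also have $(c-u)\lambda'(u)\le c-1$. Hence $\phi(u)<\phi(1)\le1$, so $\psi$ is strictly increasing on $[1,c]$. The transition is continuous, with $p^*=e^{\psi(1)}/c$. This proves $c_{K,2}=e^{\lambda(1)}$.

For $c<c_{K,2}$ we have $\psi'(1)>0$, which gives the exponent $1$. For $c=c_{K,2}$ we have $\psi'(1)=0$ and

$$\psi''(1)=e^{-\lambda(1)}\left[1-(c-1)\lambda''(1)\right]>0,$$

since $\lambda''(1)$ is $0$ or $1/e$. This gives the exponent $1/2$. ∎

For the example $(K,K')=(0,2)$ with $c=2$, note that $u(3-u)<1+u+u^2/2\le e^u$. Thus $\psi'>0$ on all of $(0,2]$, and $n=u(p)/2$ is continuous in $p$.

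**Proof of Theorem 3.** Given its degrees, the diluted network is again a configuration model. Its function $G_1$ is $G(z)=G_1(1-\theta+\theta z)$.

Regard $x=pG(a)$ as a function of $a$. Do the same for $y$, which equals $x$ if $K=0$ and $x-pG(a-x)$ if $K=1$. Then (1) reads $a=f(a)$, where

$$f(a)=1-\sum_{j=0}^{K'-2}T_j,\qquad T_j=\frac{y^j}{j!}\left[G^{(j)}(1-y)-pG^{(j)}(a-y)\right].$$

At $(a,p,\theta)=(1,1,1/\nu)$ the brackets vanish whatever the value of $y$. Hence $f(1)=1$ and

$$f'(1)=\sum_{j=0}^{K'-2}\frac{y^j}{j!}G^{(j+1)}(1-y)<G'(1)=1.$$

The sum is part of the Taylor series of $G'(1)$ about $1-y$. The inequality is strict because the omitted term $j=K'-1$ is positive when some degree exceeds $K'$.

Since $\nu<\infty$, both $f$ and $f'$ are jointly continuous in $(a,p,\theta)$ near this point. Choose $\epsilon>0$ and a neighbourhood of $(p,\theta)=(1,1/\nu)$ on which $f(1-\epsilon)>1-\epsilon$ and, for all $a\in[1-\epsilon,1]$,

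$$f'(a)\le1-\epsilon,\qquad G'(a)\ge\tfrac12,\qquad 0\le y\le x.$$

Then $1-y\ge1-x\ge(1-a)/2$, so $|a-y|\le1-y$. Consequently every $T_j\ge0$ and $\sum_{j\ge0}T_j=1-x$. This gives $x\le f(a)\le1$.

Thus $f$ has a unique fixed point in $[1-\epsilon,1]$, depending continuously on $p$. It satisfies $a\ge x\ge y$, so it is the largest solution of (1).

For $\theta$ slightly above $1/\nu$, the function $R(p)=pG'(a(p))$ is therefore continuous on $[1/(\theta\nu),1]$. It is at most $1$ at the left endpoint and equals $\theta\nu>1$ at $p=1$. Hence $R(p^*)=1$, and (4) gives $g(p^*)=0$. ∎

## Supplementary Note 4

We prove Theorem 4. Suppose that $n(p)>0$. Then $x>0$, and some $k\ge K$ has $P(k)>0$. As $K\ge2$,

$$x\le\Pr(E_1)=G_1(a)-G_1(a-x)\le xG_1'(a).$$

So $G_1'(a)\ge1$. For $z<1/2$ we have $(k-1)z^{k-2}<1$ for every $k\ge3$, and hence $G_1'(z)<1$. It follows that $a\ge1/2$.

As $K'\ge2$, the event $F$ requires at least one message $3$. Therefore

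$$\tfrac12\le a\le x+\Pr(F)\le x+1-G_1(1-x).$$

The right side increases with $x$, so $p\ge x\ge x_0$. Keeping only the terms $s=k$ in (2) gives the bound. ∎

## Supplementary Note 5

We prove Theorem 5. Bonds that have not been removed are called *open*.

**(a) The case $K>D$.** Mark half-bonds independently with probability $1-\sqrt{1-\rho}$, and remove a bond if either half is marked. Sites with all their half-bonds marked occur independently with positive density and are not in the core. A site with at least $D$ lattice neighbours outside the core is not in the core either.

Schonmann's theorem [6] states that $D$-neighbour bootstrap percolation on $\mathbb Z^D$, started from independent sites of any positive density, almost surely reaches every site. So the core is empty.

**(b) Blocks.** From now on $K\le D$, and $d=D-1\ge2$. Write a site as $(z,h)$, where $z\in\mathbb Z^d$ lists its first $d$ coordinates and $h$ is the sum of all $D$ coordinates. Its upper neighbours are $(z+e,h+1)$ and its lower neighbours are $(z-e,h-1)$, for $e\in\{0,e_1,\dots,e_d\}$.

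Put $\sigma(z)=\sum_iz_i$ and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are coordinatewise. Let $\ell=\lceil\rho^{-3/(2d+1)}\rceil$. Because $d\ge2$,

$$\ell^d\rho\to\infty,\qquad \ell^{d+1}\rho^2\to0\qquad(\rho\to0).\tag{6}$$

The block with index $b=(j,h)$ is $B(b)=(\ell j+[0,\ell)^d)\times\{h\}$. The lattice symmetry $(z,h)\mapsto((\ell-1)\mathbf 1-z,-h)$ maps $B(b)$ to $B(-b)$.

Call two distinct bonds *aligned* if the vectors $z$ of their lower ends differ by more than $2$ in at most one coordinate. Let $\Lambda=[-10d\ell,10d\ell]^d\times[-3,3]$. Block $0$ is *good* if the following hold both for the configuration and for its image under the symmetry.

- **(G1)** Every site of $\Lambda$ is initially protected.
- **(G2)** No two missing bonds in $\Lambda$ are aligned.
- **(G3)** There are $\tau^0\in[-2\ell,-\ell)^d$ and $\tau^1\in[-\ell,0)^d$ such that, for $h=0,1$, the bond from $(\tau^h,h)$ to $(\tau^h,h+1)$ is missing.

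Define goodness for other blocks by translation. The box $\Lambda$ contains $O(\ell^d)$ sites and $O(\ell^{d+1})$ aligned pairs of bonds. So a block is bad with probability

$$\delta\le O(\ell^{d+1}\rho^2)+4(1-\rho)^{\ell^d},$$

which tends to zero by (6). The range of dependence between block indices depends only on $D$.

**(c) The piece carried by a good block.** Put $M=5d$. Let $X$ be the finite set of indices $(j,h)$ with $j\ge-3\cdot\mathbf 1$ and $\sigma(j)\le M$ such that either

$$h=-1,\qquad\text{or}\qquad h\in\{0,1\}\ \text{ and }\ \sigma(j)\ge M-d.$$

The linear function $L(j,h)=\sigma(j)-(3d+1)h$ satisfies $L\ge1$ on $X$. Let $\Sigma=\bigcup_{b\in X}B(b)$.

Suppose that block $0$ is good. Call a site a *hole* if one of its downward bonds is missing. Define the truncated cones

$$C_h=\{(z,h):z\ge\tau^h,\ \sigma(z)\le M\ell\},\qquad h=0,1.$$

Let $\Pi_1$ be $C_1$ without its holes. Let $\Pi_0$ consist of $C_0$ without its holes, together with all lower neighbours of $\Pi_1$. Since $\tau^0\le\tau^1-\mathbf 1$, we have $\Pi_0\subseteq C_0$. The *piece* is $\Pi=\Pi_0\cup\Pi_1$.

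The set $\Sigma$ contains all lower neighbours of $C_0$. For $h=0,1$, it also contains every $(z,h)$ with $z\ge\tau^h$ and $\sigma(z)=M\ell+1$. We need four properties of the piece.

*(i) Every $(z,0)$ with $z\ge-\mathbf 1$ and $\sigma(z)\le M\ell$ lies in $\Pi$. In particular $B(0)\subseteq\Pi$.*

This is clear if $(z,0)$ is not a hole. If it is a hole, (G2) implies that $(z,1)$ is not. Then $(z,1)\in\Pi_1$, and so $(z,0)\in\Pi_0$.

*(ii) Every site of $\Pi$ has at least $D$ open bonds to $\Pi\cup\Sigma$.*

All lower neighbours of $\Pi$ lie in $\Pi\cup\Sigma$, which settles sites that are not holes. A hole in $\Pi_0$ has $D-1$ open downward bonds by (G2), and it has an open bond to $\Pi_1$.

*(iii) Every site with an open bond to $\Pi$ either lies in $\Pi\cup\Sigma$ or has at least two open bonds to $\Pi\cup\Sigma$.*

Only an upper neighbour $v=(z,h+1)$ of $\Pi_h$ needs checking. It satisfies $z\ge\tau^h$ and $\sigma(z)\le M\ell+1$. Also $z\ne\tau^h$, because the only bond from $(\tau^h,h+1)$ to $C_h$ is missing.

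Let $k\ge1$ count the indices $i$ with $z_i>\tau^h_i$. The site $(z,h)$ and the $k$ corresponding sites $(z-e_i,h)$ are lower neighbours of $v$ in $C_h\cup\Sigma$. Each supplies an open bond from $v$ to $\Pi\cup\Sigma$, unless it is a hole or its bond to $v$ is missing.

Two such failures would give two aligned missing bonds. So at most one occurs, which suffices if $k\ge2$. If $k=1$, even one failure would give a missing bond aligned with the bond at the tip $\tau^h$. So none occurs.

*(iv) Every $(z,0)\in B(0)$ is joined, by open paths in $\Pi\cup\Sigma$, to blocks of $X$ with $j_1=1$ and with $j_1=-1$.*

The sites $(z+me_1,h)$ with $h\in\{-1,0\}$ and $-1\le z_1+m\le\ell$ form a zigzag path through $(z,0)$. Replacing $z$ by $z-e_2$ gives a disjoint zigzag, attached to $(z,0)$ by one bond. Both lie in $\Pi\cup\Sigma$ by (i), and both meet blocks of the two required kinds. Any two of the bonds involved are aligned, so at most one is missing. One of the two routes is therefore open.

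**(d) Assembling the pieces.** Let bad blocks *fall* at time $0$. Afterwards, let $b$ fall as soon as both $b+X$ and $b-X$ contain blocks that fell earlier. Let $\mathcal S$ be the set of blocks that never fall.

Each $b\in\mathcal S$ is good, and $b+X\subseteq\mathcal S$ or $b-X\subseteq\mathcal S$. In the first case take the piece constructed at $b$. Otherwise take the reflected piece. Let $S$ be the union of all these pieces.

By (i), $S$ contains every block of $\mathcal S$, and hence the set $\Sigma$ belonging to each piece. By (G1), (ii) and (iii), $S$ is a stable subset of $S_0$, so it lies in the core.

By (iv), every site in a block of $\mathcal S$ is joined within $S$ to a block of $\mathcal S$ whose index $j_1$ is larger by one. Iterating shows that its cluster is infinite. It remains to prove that $\Pr(0\notin\mathcal S)\to0$.

**(e) The contour estimate.** From each fallen good block $b$, draw arrows to blocks $b^+\in b+X$ and $b^-\in b-X$ that fell earlier. Put $\kappa=2+2\max_XL$.

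*Claim.* Let $C$ be a finite set of fallen blocks that is closed under following arrows, and connected when their directions are ignored. For any $v,w\in C$ there are $k\ge1$ and a walk from $v$ to $w$, with steps in $X\cup(-X)$, that visits at least $k$ distinct bad blocks of $C$ and has length at most

$$\kappa(k-1)+L(w)-L(v).$$

*Proof.* Use induction on $|C|$. If $|C|=1$, its block is bad and the empty walk works.

Otherwise let $b$ be a last block of $C$ to fall. It is good, and no arrow from $C$ points to it. If $v=b$, replace $v$ by $b^+$. The extra step is paid for by $L(b^+)\ge L(b)+1$. Likewise, if $w=b$, replace $w$ by $b^-$. We may thus assume $v,w\ne b$.

The set $C\setminus\{b\}$ has at most two components, each closed under arrows. If $v$ and $w$ lie in the same component, apply induction there.

Otherwise write $\{b^+,b^-\}=\{b',b''\}$, with $b'$ in the component of $v$ and $b''$ in that of $w$. Induction gives walks from $v$ to $b'$ and from $b''$ to $w$. They visit disjoint sets of $k_1$ and $k_2$ bad blocks. Joining them through $b$ gives a walk of length at most

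$$\kappa(k_1+k_2-2)+L(w)-L(v)+L(b')-L(b'')+2.$$

Since $L(b')-L(b'')+2\le\kappa$, the claim follows with $k=k_1+k_2$. ∎

If block $0$ falls, apply the claim to the finite set of blocks reachable from it, with $v=w=0$. For some $k\ge1$, a walk from $0$ of length at most $\kappa(k-1)$ visits $k$ distinct bad blocks.

There are at most $A^k$ choices of the walk and of these blocks. By finite-range dependence, $k$ given blocks are all bad with probability at most $\delta^{k/A'}$. The constants $A$ and $A'$ depend only on $D$. Therefore

$$\Pr(0\notin\mathcal S)\le\sum_{k\ge1}\left(A\,\delta^{1/A'}\right)^k\longrightarrow0\qquad(\rho\to0).$$

This completes the proof of Theorem 5. ∎

## References

1. B. Pittel, J. Spencer and N. Wormald, Sudden emergence of a giant $k$-core in a random graph. *J. Combin. Theory B* **67**, 111 (1996).
2. G. J. Baxter, S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Bootstrap percolation on complex networks. *Phys. Rev. E* **82**, 011103 (2010).
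3. D. Cellai, A. Lawlor, K. A. Dawson and J. P. Gleeson, Tricritical point in heterogeneous $k$-core percolation. *Phys. Rev. Lett.* **107**, 175703 (2011).
4. J.-H. Zhao, H.-J. Zhou and Y.-Y. Liu, Inducing effect on the percolation transition in complex networks. *Nat. Commun.* **4**, 2412 (2013); arXiv:1301.2895.
5. M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation. *J. Phys. A* **21**, 3801 (1988).
6. R. H. Schonmann, On the behavior of some cellular automata related to bootstrap percolation. *Ann. Probab.* **20**, 174 (1992).
7. D. Amos, Y. Caro, R. Davila and R. Pepper, Upper bounds on the $k$-forcing number of a graph. *Discrete Appl. Math.* **181**, 1 (2015).
8. B. Curtis, L. Gan, J. Haddock, R. Lawrence and S. Spiro, Zero forcing with random sets. arXiv:2208.12899.
9. A. Coja-Oghlan, O. Cooley, M. Kang, J. Lee and J. B. Ravelomanana, Warning Propagation on random graphs. arXiv:2102.00970.
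10. O. Cooley, J. Lee and J. B. Ravelomanana, Warning Propagation: stability and subcriticality. arXiv:2111.15577.
11. S. Janson, The probability that a random multigraph is simple. *Combin. Probab. Comput.* **18**, 205 (2009).
12. J. Gravner and E. McDonald, Bootstrap percolation in a polluted environment. *J. Stat. Phys.* **87**, 915 (1997).
13. J. Gravner, A. E. Holroyd and D. Sivakoff, Polluted bootstrap percolation in three dimensions. *Ann. Appl. Probab.* **31**, 218 (2021).
14. J. Ding, P. Yang and Z. Zhuang, Dynamical random field Ising model at zero temperature. arXiv:2410.20457.
15. A. L. Toom, Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems*, 549 (Dekker, 1980).
16. I. Hartarsky and R. Szabó, Subcritical bootstrap percolation via Toom contours. arXiv:2203.16366.
17. B. Bollobás and O. Riordan, An old approach to the giant component problem. *J. Combin. Theory B* **113**, 236 (2015).
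18. D. Aldous and R. Lyons, Processes on unimodular random networks. *Electron. J. Probab.* **12**, 1454 (2007).
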